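\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\lin}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}
\newcommand{\iso}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\def\bA{{\mathbb A}}\def\bB{{\mathbb B}}\def\bC{{\mathbb C}}\def\bT{{\mathbb T}}
\def\bi{{\mathbf i}}\def\bj{{\mathbf j}}\def\bz{{\mathbf z}}
\def\ba{{\mathbf a}}\def\bc{{\mathbf c}}\def\be{{\mathbf e}}
\def\cH{{\check H}}\def\cW{{\check W}}\def\cXi{{\check\Xi}}
\def\SB{S^{\mathrm B}}\def\SD{S^{\mathrm D}}
\def\sO{{\mathcal O}}\def\sI{{\mathcal I}}\def\sX{{\mathcal X}}
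\def\ep{\epsilon}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ro}{ro}\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\ur}{ur}\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\ngt}{neg}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Structure constants and duality in type $D$]{The $q$-Schur algebras in type $D$:\\ all structure constants and the integral\\ Schur--Weyl--Hecke duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du, Li and Zhao computed the product of a Chevalley generator with a natural basis element in the $q$-Schur algebra $\SD_q(n,r)$ of type $D$, and asked for a Schur--Weyl--Hecke duality in this type. We compute the product of any two natural basis elements. Each structure constant of type $B$ with parameters $(q,1)$ is written as an explicit sum over paths, and each structure constant of type $D$ is a partial sum selected by a parity rule, or half of one. We then prove the type $D$ duality for all $n$ and $r$, over every commutative ring in which $q$ is invertible, and we determine the annihilator of the tensor space.
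\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $q$-Schur algebras of type $A$ are the centralizers of Hecke algebras on tensor spaces \cite{Ji,DJ}. Two results about them are used constantly. One is the set of multiplication formulas of Beilinson, Lusztig and MacPherson \cite{BLM}. The other is the double centralizer property, which holds over any ring and in any rank \cite{DPS}. In types $B$ and $C$ the place of the quantum group is taken by a coideal subalgebra. The duality is due to Bao and Wang \cite{BW}, the multiplication formulas are in \cite{BKLW}, and unequal parameters are treated in \cite{BWW,LL}.

In type $D$, commuting actions were found by Ehrig and Stroppel \cite{ES}. Fan and Li \cite{FL} studied the $q$-Schur algebra geometrically, and Lai and Luo \cite[Appendix]{LL} studied it algebraically, including multiplication by divided powers. Du, Li and Zhao \cite{DLZ} corrected the list of orbits in \cite{FL} and supplied missing cases of the multiplication formulas. Their main theorem concerns products whose left factor is a Chevalley generator. It consists of nine sets of formulas, and it shows that each nonzero structure constant in such a product is a type $B$ constant or half of one. They ask whether there is a Schur--Weyl--Hecke duality in type $D$.

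Some cases of this duality are known. Over $\mathbb Q(v)$, where $v^2=q$, it is stated for $n\geq r$ in \cite[\S2.1]{FL}, with a proof that uses the list of orbits just mentioned. Over $\mathbb Z[v,v^{-1}]$, Luo and Wang \cite[\S3.3]{LW} prove the double centralizer property for the $q$-Schur algebra when the weights contain a regular orbit, which here means $n\geq r-1$. They suspect that this hypothesis can be dropped and note that a new argument is needed.

In this paper we remove the restriction on the left factor, and the restrictions on the rank and the ground ring. For the first, we join two isotropic flags by a gallery in which every flag contains a maximal isotropic subspace. The family of this subspace changes in a known way along the gallery, so types $B$ and $D$ differ only at the two ends. For the second, we bound the centralizer from above by a highest weight argument, and from below by colouring signed permutations. The passage from type $B$ to type $D$ then uses explicit elements of the annihilator, whose even and odd parts each have a unit leading coefficient.

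Our results are as follows; the notation is listed below.

\begin{thm}\label{A}
Let $\bA,\bB,\bC\in\cXi$ have underlying matrices $A,B,C$ with $\co(B)=\ro(A)$, $\ro(C)=\ro(B)$ and $\co(C)=\co(A)$. The coefficients of $e_C$ in $e_Be_A$ and of $\phi_\bC$ in $\phi_\bB\phi_\bA$ are
\[
g_{B,A}^C=\frac1{\omega_B}\sum_{\pi}\wt(\pi),\qquad
\check g_{\bB,\bA}^{\bC}=\frac{\kappa}{\omega_B}\sum_{\pi\ \mathrm{admissible}}\wt(\pi).
\]
Here $\omega_B=\prod_{i=0}^{b_{00}/2-1}(q^i+1)$, and $\kappa=\frac12$ if $a_{00}b_{00}=0\neq c_{00}$, while $\kappa=1$ otherwise. The paths $\pi$, their weights and admissibility are given in Definition \ref{path}.
\end{thm}

A path is an array of integers whose shape depends only on $n$, and its weight is an explicit expression in Gaussian binomials. The restriction to admissible paths is necessary: in general $\check g$ is none of $0$, $g$, $\frac12g$ (Example \ref{ex}).

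\begin{thm}\label{B}
Let $n\geq1$ and $r\geq2$, let $R$ be a nonzero commutative ring, and let $q\in R^\times$.
\begin{enumerate}
\item The algebra $\End_{\cH_R}(\bT_R)=\SD_R$ is generated by the weight idempotents $1_\lambda$, the divided powers $f_h^{(d)}$ and one further idempotent $P$.
\item The map $\cH_R\to\End_{\SD_R}(\bT_R)$ is surjective. So is the map $H_R\to\End_{\SB_R}(\bT_R)$.
\item The annihilator of $\bT_R$ in $H_R$ is generated by the at most $n+2$ elements $z_k$ of \eqref{zk}. The image of $\cH_R$ is a direct summand of $\End_R(\bT_R)$ of rank $|W^{(2n+1)}|-|W^{(2n)}\setminus\cW|$. The algebra $\cH_R$ acts faithfully if and only if $r\leq n+1$.
\end{enumerate}
\end{thm}

Here $W^{(t)}$ is the set of signed permutations with no decreasing subsequence of length $t+1$. No element such as $2$ or $1+q^i$ has to be inverted. The generators in (1) come from the algebra $\mathbf U$ of \cite{FL}, which does not depend on $r$ (Remark \ref{FL}). Thus Theorem \ref{B} answers the question in \cite{DLZ}. It also confirms the expectation in \cite{LW} for the weight sets $X_n^0$ of type $D$ considered there. We do not give a presentation of $\SD$ by generators and relations.

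Several ingredients have earlier sources. Counting along galleries goes back to Deodhar \cite{De}, and the expansion of a thick crossing as an alternating sum is familiar in type $A$; see \cite{Br}. Section 3 follows \cite{BLM,BKLW} and overlaps with \cite[Appendix]{LL}; we include it to have a proof covering every orbit. The link between monotone subsequences and tensor invariants is due to Rains and Baik--Rains \cite{Ra,BR}. The type $A$ annihilator was found by H\"arterich \cite{Ha}. Over $\mathbb C(q)$, L.~Wang \cite{Wa} has determined the kernel of the type $B$ web functor and the decomposition of the exterior powers, which is close to the computation in Lemma \ref{rel}.

The paper is arranged as follows. Section 2 recalls the two settings of \cite{DLZ} and counts subspaces. Section 3 treats divided powers and generators, and Section 4 proves Theorem \ref{A}. Section 5 describes the annihilator of the tensor space. Section 6 completes the proof of Theorem \ref{B}.

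\smallskip\noindent
{\bf Notation.} The table pairs the objects of the two types.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
Type&Weyl group&Hecke algebra&$q$-Schur algebra&Labels&Natural basis&Group\\\hline
$B$&$W$&$H$&$\SB$&$A\in\Xi$&$e_A$&$\mathrm O_{2r}(q)$\\\hline
$D$&$\cW$&$\cH$&$\SD$&$\bA\in\cXi$&$\phi_\bA$&$\mathrm{SO}_{2r}(q)$\\\hline
\end{tabular}
\end{center}
Put $N=2n+1$, $I=[-n,n]$ and $[\pm r]=\{\pm1,\dots,\pm r\}$. Our matrix index $i$ is the index $i+n+1$ of \cite{DLZ}. The rows of $A$ are $\ba_i$, its row and column sums are $\ro(A)$ and $\co(A)$, and $\ur(A)=\sum_{i<0<j}a_{ij}$. The unit vectors of $\mathbb Z^I$ are $\be_k$. For $x\in\mathbb Z^I$ put $|x|=\sum_kx_k$ and $\bar x_k=x_{-k}$. Let $[a]=(q^a-1)/(q-1)$, and let $\gb ab$ be the Gaussian binomial, which is zero unless $0\leq b\leq a$. A subscript $R$ denotes base change. Identities in the indeterminate $q$ are proved by checking them at all odd prime powers.

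\section{The $q$-Schur algebras of type $D$: the algebraic and geometric settings}

We recall what is needed from \cite{DLZ}, and then prove the counting lemma used throughout.

\subsection{The Hecke algebras and the tensor space}
Let $W$ be the group of permutations $w$ of $[\pm r]$ with $w(-k)=-w(k)$. Its Coxeter generators are $s_0=(-1,1)$ and $s_k=(k,k+1)(-k,-k-1)$ for $1\leq k<r$. Put $\ngt(w)=\#\{k>0\mid w(k)<0\}$. The length $\ell(w)$ is half the sum of $\ngt(w)$ and the number of inversions of $w$ on $[\pm r]$. The elements with $\ngt(w)$ even form the subgroup $\cW$.

Let $H$ be the Hecke algebra of $W$ over $\mathbb Z[q]$, with basis $\{T_w\}$ and with $T_0^2=1$ and $T_k^2=(q-1)T_k+q$ for $k\geq1$. It is graded by the parity of $\ngt$, and its even part $\cH$ is the Hecke algebra of type $D_r$.

Let $V$ be free with basis $v_p$ $(p\in I)$, and let $\bT=V^{\otimes r}$, with basis $v_\bi$ $(\bi\in I^r)$. We extend a word $\bi$ to $[\pm r]$ by $i_{-k}=-i_k$ and put $\bi w=\bi\circ w$. Then $H$ acts by $v_\bi T_0=v_{\bi s_0}$ and, for $k\geq 1$,
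\begin{equation}\label{act}
v_\bi T_k=\begin{cases}v_{\bi s_k},&i_k<i_{k+1},\\ qv_\bi,&i_k=i_{k+1},\\ qv_{\bi s_k}+(q-1)v_\bi,&i_k>i_{k+1}.\end{cases}
\end{equation}
Each $W$-orbit $\lambda$ of words spans a $q$-permutation module $x_\lambda H$. Hence
\[
\SB=\End_H(\bT)\subseteq\SD=\End_\cH(\bT)
\]
are the algebras $S^\jmath_{q,1}(n,r)$ and $S^\kappa_q(n,r)\cong\SD_q(n,r)$ of \cite{DLZ}. They have natural bases indexed by double cosets, and their formation commutes with base change. (The assumption $r\geq4$ in \cite{DLZ} only excludes the degenerate Dynkin diagrams.)

Let $1_\lambda$ be the projection onto $x_\lambda H$. Let $\bT^+$ (resp.\ $\bT^-$) be spanned by the $v_\bi$ for which $i_1,\dots,i_r$ are nonzero and an even (resp.\ odd) number of them are negative. Let $P\in\SD$ be the projection onto $\bT^+$ that kills the other basis vectors.

\subsection{Flags, orbits and signs}
Let $q$ be an odd prime power, and give $\mathbb F_q^{2r}$ the split symmetric form. The maximal isotropic subspaces $U$ fall into two families, labelled by $\sg U=\pm1$, and
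\begin{equation}\label{fam}
\sg U\cdot\sg U'=(-1)^{\dim U/(U\cap U')}.
\end{equation}
Elements of determinant $-1$ exchange the families. Let $\sX$ be the set of flags
\[
0=F_{-n-1}\subseteq F_{-n}\subseteq\dots\subseteq F_n=\mathbb F_q^{2r},\qquad F_i^\perp=F_{-i-1}.
\]
For a space $Y$ with a filtration $(Y_k)$, the \emph{type} of a subquotient is the vector of dimensions of the graded pieces of the induced filtration. Types add in short exact sequences. For $(F,F')\in\sX^2$, form the matrix whose row $i$ is the type of $F_i/F_{i-1}$ relative to $F'$. It lies in the set $\Xi$ of $I\times I$ matrices over $\mathbb N$ with $a_{ij}=a_{-i,-j}$ and entry sum $2r$. We use the following facts.

\smallskip
(G1) \cite[Lem.~3.4, Cor.~3.7]{DLZ} The pairs with matrix $A$ form one $\mathrm O_{2r}(q)$-orbit $\sO_A$. For such a pair there is a decomposition $\mathbb F_q^{2r}=\bigoplus X_{ij}$ with $\dim X_{ij}=a_{ij}$, with $X_{ij}\perp X_{kl}$ unless $(k,l)=(-i,-j)$, and with $F_i=\bigoplus_{k\leq i}X_{kl}$ and $F'_j=\bigoplus_{l\leq j}X_{kl}$.

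(G2) \cite[Prop.~4.5, Lem.~4.7]{DLZ} If $a_{00}\neq0$, then $\sO_A$ is one $\mathrm{SO}_{2r}(q)$-orbit; a reflection in $X_{00}$ fixes $(F,F')$. If $a_{00}=0$, then the isotropic subspace
\[
M(F',F)=F'_{-1}+F'_0\cap F_{-1}
\]
is maximal, and $\sO_A$ splits into two orbits according to $\ep_A=\sg M(F',F)$. Accordingly, a label $\bA\in\cXi$ is a matrix $A\in\Xi$, together with a sign $\ep_A$ if $a_{00}=0$. In the notation ${}^{\ep_1}\!A^{\ep_2}$ of \cite{DLZ}, we have $\ep_2=\ep_A$ and $\ep_1=(-1)^{\ur(A)}\ep_A$.

(G3) \cite[Thms.~3.10, 4.15]{DLZ} The algebras $\SB$ and $\SD$ specialize to the convolution algebras of invariant functions on $\sX^2$. The natural basis elements $e_A$ and $\phi_\bA$ become the characteristic functions of the orbits $\sO_A$ and $\sO_\bA$. Thus, for $(F,F')\in\sO_\bC$,
\[
\check g_{\bB,\bA}^\bC=\#\{E\in\sX\mid(F,E)\in\sO_\bB,\ (E,F')\in\sO_\bA\},
\]
and similarly for $g_{B,A}^C$. The element $e_A$ is the sum of the one or two $\phi_\bA$ with matrix $A$. The idempotent $P$ selects the flags with $F_{-1}$ maximal and of sign $+1$.

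(G4) \cite[\S3]{FL} The module $\bT$ specializes to the $\mathrm O_{2r}(q)$-invariant functions of a flag $F\in\sX$ and a complete isotropic flag with steps indexed by $[\pm r]$. The vector $v_\bi$ corresponds to the orbit on which the type of $F_p/F_{p-1}$ is the indicator vector of $\{k\mid i_k=p\}$.

\subsection{Counting subspaces of a given type}
For vectors $x,y$, put $\sigma=\sum_{j<k}(y_j-x_j)x_k$ and
\[
\lin yx=q^\sigma\prod_k\gb{y_k}{x_k}.
\]
If $y=\bar y$ and $y_0$ is even, also put $\tau=\sum_{k>0}\big(\binom{x_k+1}2+x_k\sum_{|j|<k}x_j\big)$ and
\[
\iso yx=q^{\sigma-\tau}\gb{y_0/2}{x_0}\prod_{i=1}^{x_0}(q^{y_0/2-i}+1)\prod_{k>0}\gb{y_k}{x_{-k}}\gb{y_k-x_{-k}}{x_k}.
\]

\begin{lem}\label{count}
Let $Y$ be a filtered space of type $y$.
\begin{enumerate}
\item The number of subspaces of type $x$ is $\lin yx$.
\item Suppose that $Y$ is split orthogonal and $Y_k^\perp=Y_{-k-1}$. Then the number of isotropic subspaces $X$ of type $x$ is $\iso yx$. For each of them, $X^\perp/X$ is again such a space, of type $y-x-\bar x$.
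\end{enumerate}
\end{lem}

\begin{proof}
(1) Given $X\cap Y_{k-1}$, there are $\gb{y_k}{x_k}$ choices for the image of $X\cap Y_k$ in $Y_k/Y_{k-1}$. Each has $q^{x_k\sum_{j<k}(y_j-x_j)}$ lifts.

(2) Since $\dim(X^\perp\cap Y_k)=\dim Y_k-\dim X+\dim(X\cap Y_{-k-1})$, the type of $X^\perp$ is $y-\bar x$. This gives the last assertion. Put $s=\dim Y_{k-1}$. By (1) and \cite[Lem.~5.1]{DLZ}, the number of isotropic lines of type $\be_k$ is
\[
q^s[y_k]\quad(k<0),\qquad q^s[y_0/2](q^{y_0/2-1}+1)\quad(k=0),\qquad q^{s-1}[y_k]\quad(k>0).
\]
We count the pairs consisting of $X$ and a complete flag of $X$ refining $(X\cap Y_k)$, one line at a time. The $(i+1)$-st line of type $\be_k$ is chosen in a space of type $y-u-\bar u$, where $u=\sum_{j<k}x_j\be_j+i\be_k$. The $k$-th entry of this type is $y_k-i$, $y_0-2i$ or $y_k-x_{-k}-i$ in the three cases. The value of $s$ is $\sum_{j<k}(y_j-x_j)$ for $k\leq0$, and is smaller than this by $i+\sum_{|j|<k}x_j$ for $k>0$. Multiplying these line counts and dividing by $\prod_k[x_k]!$ gives $\iso yx$.
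\end{proof}

We also use M\"obius inversion in the lattice of subspaces: for a finite vector space $X$,
\begin{equation}\label{mob}
\sum_{Z\subseteq X}(-1)^{\dim Z}q^{\binom{\dim Z}2}=\begin{cases}1,&X=0,\\0,&X\neq0.\end{cases}
\end{equation}

\section{Multiplication formulas in $\SD$, I: divided powers and generators}

Let $E^\theta_{ij}=E_{ij}+E_{-i,-j}$. For $-n\leq h<n$ and $d\geq1$, let $f_h^{(d)}$ be the sum of all $e_B$ for which $B-dE^\theta_{h+1,h}$ is diagonal. It is the characteristic function of the pairs $(F,E)$ in which $F_h\subset E_h$ has codimension $d$ and $F_i=E_i$ for $i\neq h,-h-1$.

\begin{prop}\label{div}
For $\bA\in\cXi$ we have
\[
f_h^{(d)}\phi_\bA=\sum_{x,\bC}\kappa\,\gamma\,\phi_\bC,\qquad
\gamma=\lin{\bc_{h+1}}x\ \text{ if }h\neq-1,\qquad\gamma=\iso{\bc_0}x\ \text{ if }h=-1.
\]
The sum is over $x\in\mathbb N^I$ with $|x|=d$, and over the labels $\bC$ with matrix $C=A+\sum_kx_k(E^\theta_{h+1,k}-E^\theta_{h,k})$ such that $\ep_C=\ep_A$ whenever both signs are defined. Here $\kappa=\frac12$ if $a_{00}=0\neq c_{00}$, and $\kappa=1$ otherwise. Likewise $f_h^{(d)}e_A=\sum_x\gamma\,e_C$.
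\end{prop}

\begin{proof}
Fix $(F,F')\in\sO_\bC$. A flag $E$ as above is the same as a $d$-dimensional subspace $E_h/F_h$ of $F_{h+1}/F_h$, which must be isotropic if $h=-1$. The pair $(E,F')$ has matrix $A$ exactly when this subspace has type $x$. By Lemma \ref{count} there are $\gamma$ such $E$.

One of $E_{-1}$ and $F_{-1}$ contains the other, so the same is true of $M(F',E)$ and $M(F',F)$. If $a_{00}=c_{00}=0$, both are maximal, so they are equal. If $a_{00}=0\neq c_{00}$, a reflection fixing $(F,F')$ exchanges the flags $E$ of the two signs.
\end{proof}

\begin{rem}
If such a matrix $B$ has $b_{00}=0$, then its central row or its central column is zero. So $\phi_\bB$ is the product of $e_B$ with $P$ or $1-P$ on that side. The case $d=1$ of Proposition \ref{div} therefore contains the nine sets of formulas in \cite[\S\S6--7]{DLZ}.
\end{rem}

\begin{thm}\label{gen}
The $\mathbb Z[q]$-algebra $\SD$ is generated by the elements $1_\lambda$, $f_h^{(d)}$ and $P$.
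\end{thm}

\begin{proof}
Let $S'$ be the subalgebra they generate. We prove $\phi_\bC\in S'$ by induction on $\|C\|=\sum(i-j)^2c_{ij}$. If $C$ is diagonal, then $\phi_\bC$ is $1_\lambda$, $P1_\lambda$ or $(1-P)1_\lambda$.

Otherwise, let $j$ be the first column with a nonzero entry below the diagonal, say $d=c_{h+1,j}>0$ with $h\geq j$. Put $A=C-d(E^\theta_{h+1,j}-E^\theta_{h,j})\in\Xi$. Row $h$ of $A$ vanishes to the left of column $j$. Hence every $x$ occurring in Proposition \ref{div} is supported on $k\geq j$. The matrix attached to $x$ has norm
\[
\|A\|+2\sum_kx_k(2h+1-2k).
\]
This is largest only for $x=d\be_j$, which gives $C$; in particular $\|A\|<\|C\|$. For this $x$ we have $\gamma=1$, because the first nonzero entry of $\bc_{h+1}$ is $c_{h+1,j}=d$, and $j<0$ if $h=-1$.

By induction, $e_C\in S'$. This suffices if $c_{00}\neq0$. If $c_{00}=a_{00}=0$, then $f_h^{(d)}\phi_\bA$ with $\ep_A=\ep_C$ equals $\phi_\bC$ plus terms of smaller norm. Finally, $c_{00}=0\neq a_{00}$ forces $h=j=0$. Then the central row of $C$ is zero, by the choice of $j$ and symmetry, and $\phi_\bC$ is $Pe_C$ or $(1-P)e_C$.
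\end{proof}

\section{Multiplication formulas in $\SD$, II: arbitrary products}

We now let the left factor be arbitrary. Fix $\bA,\bB,\bC$ as in Theorem \ref{A}; without the conditions on row and column sums, the structure constants vanish.

\subsection{Paths and their weights}
The \emph{cells} of $B$ are the positions $(i,j)\neq(0,0)$, of size $b_{ij}$, and two central cells $0^-,0^+$, each of size $b_{00}/2$. There are $2m$ cells, where $m=(N^2+1)/2$. The \emph{row order} is lexicographic in $(i,j)$ and the \emph{column order} is lexicographic in $(j,i)$. In both, $0^-,0^+$ occupy the two middle places.

Negation reverses both orders, so they differ by an element of the Weyl group of type $B_m$. Fix a reduced word $(t_1,\dots,t_l)$ that turns the row order into the column order. Here a letter $t<m$ exchanges the places $t,t+1$ and also their mirror images, and the letter $m$ exchanges the two middle places. This word depends only on $n$.

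For $x,y,x'\in\mathbb N^I$ define, summing over $u\in\mathbb N^I$,
\begin{align*}
\mathsf R(x,y;x')&=\sum_u(-1)^{|u|}q^{\binom{|u|}2}\lin xu\lin{x+y-u}{x'-u},\\
\mathsf K(x;x')&=\sum_u(-1)^{|u|}q^{\binom{|u|}2}\lin xu\iso{x+\bar x-u-\bar u}{x'-u}.
\end{align*}

\begin{defn}\label{path}
A \emph{state} is a sequence $\bz=(z_1,\dots,z_m)$ of vectors in $\mathbb N^I$. A \emph{path} is a sequence of states $\pi=(\bz^0,\dots,\bz^l)$ with the following properties.
\begin{itemize}
\item[(P1)] Label the entries of $\bz^0$ as $z_{ij}$ by the first $m$ cells in row order, with $z_{00}$ for $0^-$. Then $|z_{ij}|$ is the size of the cell, $\sum_jz_{ij}=\bc_i$ for $i<0$, and $\sum_{j\leq0}(z_{0j}+\bar z_{0j})=\bc_0$.
\item[(P2)] The state $\bz^k$ is obtained from $\bz^{k-1}$ by a move at $t=t_k$. If $t<m$, the move replaces $(z_t,z_{t+1})=(x,y)$ by $(x',y')$ with $x'+y'=x+y$ and $|x'|=|y|$; its weight is $\mathsf R(x,y;x')$. If $t=m$, it replaces $z_m=x$ by $x'$ with $x'+\bar x'=x+\bar x$; its weight is $\mathsf K(x;x')$.
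\item[(P3)] The first $n$ groups of $N$ consecutive entries of $\bz^l$ have sums $\ba_{-n},\dots,\ba_{-1}$.
\end{itemize}
The \emph{weight} $\wt(\pi)$ is the product of the weights of the $l$ moves and of
\begin{equation}\label{init}
\prod_{i<0}\prod_{j\in I}\lin{\bc_i-\sum_{k<j}z_{ik}}{z_{ij}}\cdot\prod_{j\leq0}\iso{\bc_0-\sum_{k<j}(z_{0k}+\bar z_{0k})}{z_{0j}}.
\end{equation}
Let $\rho(\bz)$ be the sum of the coordinates of $z_1+\dots+z_m$ with positive index. The path is \emph{admissible} if those of the three signs
\[
\ep_B,\qquad(-1)^{\rho(\bz^l)}\ep_A,\qquad(-1)^{\rho(\bz^0)+\ur(B)}\ep_C
\]
that are defined are all equal.
\end{defn}

\subsection{Galleries}
Fix $F\in\sX$ with step dimensions $\ro(B)$. A \emph{gallery} is a sequence $U^0,\dots,U^l$ of flags $0=U^k_0\subseteq U^k_1\subseteq\dots\subseteq U_m^k$, each ending in a maximal isotropic subspace, subject to two conditions.
\begin{itemize}
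\item The step dimensions of $U^0$ are the sizes of the first $m$ cells in row order, and $U^0_{N},U^0_{2N},\dots,U^0_{nN}$ are $F_{-n},\dots,F_{-1}$.
\item The flag $U^k$ differs from $U=U^{k-1}$ only at $t=t_k$. There $U_t/U_{t-1}$ is replaced by a complement in $U_{t+1}/U_{t-1}$ if $t<m$, and by an isotropic complement in $U_{m-1}^\perp/U_{m-1}$ if $t=m$.
\end{itemize}
The \emph{end} of the gallery is the flag $E\in\sX$ with isotropic members $U^l_N,U^l_{2N},\dots,U^l_{nN}$.

\begin{lem}\label{gal}
A flag $E$ is the end of exactly $\omega_B$ galleries if $(F,E)\in\sO_B$, and of none otherwise. For every gallery, $M(E,F)\subseteq U_m^l$ and $\sg U_m^l=(-1)^{\ur(B)}\sg U_m^0$.
\end{lem}

\begin{proof}
We apply (G3) to flags with $m$ isotropic steps. The relative position of $U^{k-1}$ and $U^k$ is a block permutation $w_k\in W$ that preserves the order within each block. It conjugates the parabolic subgroup $W_{\nu_k}$ of $U^k$ onto the parabolic subgroup $W_{\nu_{k-1}}$ of $U^{k-1}$. Its double coset is therefore a single coset, and the corresponding natural basis element is $x_{\nu_k}\mapsto x_{\nu_{k-1}}T_{w_k}$.

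The word is reduced, so no two cells are exchanged twice, and the lengths of the $w_k$ add. The product of these basis elements is thus $x_{\nu_l}\mapsto x_{\nu_0}T_w$ with $w=w_1\cdots w_l$, which is again a natural basis element. Hence $U^0$ and $U^l$ are joined by exactly one gallery if they are in relative position $w$, and by none otherwise.

Relative position $w$ means that there is a decomposition as in (G1), indexed by the cells, for which $U^0$ and $U^l$ are the partial sums in row order and in column order. Then $(F,E)\in\sO_B$. The members of $U^0$ and $U^l$ other than the last are the spaces $F_{i-1}+F_i\cap E_j$ and $E_{j-1}+E_j\cap F_i$, and
\[
U^l_m=E_{-1}+E_0\cap U_m^0\supseteq M(E,F).
\]
So the gallery is determined by $E$ and by the maximal isotropic subspace $U^0_m/U^0_{m-1}$ of a split space of dimension $b_{00}$. Conversely, by (G1), every $E$ with $(F,E)\in\sO_B$ occurs together with each of the $\omega_B$ such subspaces, since any of them can be taken as the summand $0^-$ of $X_{00}$.

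The cells lying in $U^0_m$ but not in $U^l_m$ are the $(i,j)$ with $i<0<j$. Now \eqref{fam} gives the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Fix $(F,F')\in\sO_\bC$. To a gallery attach the states $\bz^k$, where $z_t^k$ is the type of $U^k_t/U^k_{t-1}$ relative to $F'$. They satisfy (P1) and (P2). They satisfy (P3) exactly when the end $E$ has $(E,F')\in\sO_A$.

A given path arises from exactly $\wt(\pi)$ galleries. Indeed, by Lemma \ref{count}, the product \eqref{init} counts the choices of $U^0$. At a move, let $X$ be the old subspace. Apply \eqref{mob} to $X\cap X'$ and sum over the subspaces $X'$ of type $x'$, isotropic if $t=m$. This shows that the number of complements of type $x'$ is
\[
\sum_{Z\subseteq X}(-1)^{\dim Z}q^{\binom{\dim Z}2}\,\#\{X'\supseteq Z\}.
\]
By Lemma \ref{count} this is $\mathsf R(x,y;x')$ or $\mathsf K(x;x')$. Together with Lemma \ref{gal}, this proves the formula for $g_{B,A}^C$.

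We turn to the signs. Let $U$ be maximal isotropic of type $u$. Then $U^*=F'_{-1}+F_0'\cap U$ is maximal isotropic, and $U\cap U^*=U\cap F'_0$. So \eqref{fam} gives
\[
\sg U^*=(-1)^{\sum_{k>0}u_k}\sg U.
\]
Moreover $U^*$ contains $M(F',E)$ whenever $U\supseteq E_{-1}$, and it contains $M(F',F)$ whenever $U\supseteq F_{-1}$. Put $\eta=\sg U_m^l$, and take $U=U^l_m$ and $U=U^0_m$ in turn. With Lemma \ref{gal} we obtain:
\begin{itemize}
\item if $b_{00}=0$, then $(F,E)\in\sO_\bB$ if and only if $\eta=\ep_B$;
\item if $a_{00}=0$, then $(E,F')\in\sO_\bA$ if and only if $\eta=(-1)^{\rho(\bz^l)}\ep_A$;
\item if $c_{00}=0$, then necessarily $\eta=(-1)^{\rho(\bz^0)+\ur(B)}\ep_C$.
\end{itemize}
Hence the galleries of an inadmissible path contribute nothing to $\check g$. All galleries of an admissible path contribute if $c_{00}=0$, or if $a_{00}b_{00}\neq0$. In the remaining case one value of $\eta$ is prescribed, and $c_{00}\neq0$. A reflection fixing $(F,F')$ then permutes the galleries of each path and reverses $\eta$, so exactly half of them contribute. \qed

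\begin{example}\label{ex}
If at most one of $a_{00},b_{00},c_{00}$ is zero, every path is admissible and $\check g=\kappa g$. This fails in general. Take $n=1$, $r=3$ and
\[
B=C=\begin{pmatrix}1&1&1\\0&0&0\\1&1&1\end{pmatrix},\qquad A=\begin{pmatrix}1&1&0\\1&0&1\\0&1&1\end{pmatrix}.
\]
Omit the empty cells and write $k$ for $\be_k$. There is a move at the third entry, followed by a move at the last two entries. The paths of nonzero weight are
\begin{align*}
(-1,0,1)\to(-1,0,-1)\to(-1,0,-1),&\qquad\wt=q-1,\\
(0,-1,1)\to(0,-1,-1)\to(0,-1,-1),&\qquad\wt=q^2,\\
(-1,1,0)\to(-1,1,0)\to(-1,0,1),&\qquad\wt=q.
\end{align*}
So $g=q^2+2q-1$. If $\ep_B=\ep_C$, then $\check g=q^2+q-1$ for $\ep_A=\ep_C$, and $\check g=q$ for $\ep_A=-\ep_C$. The same constants occur for $n=2$ and every $r\geq4$: give the three flags a common first member of dimension $r-3$.
\end{example}

\section{The annihilator of the tensor space}

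From now on, $R$ is a commutative ring with $q\in R^\times$, and we omit the subscript $R$. A \emph{chain} of $w\in W$ is a subset of $[\pm r]$ on which $w$ is decreasing. Thus $W^{(t)}$ consists of the elements whose chains have size at most $t$. An element of $H$ has \emph{leading term} $w$ if it is a unit multiple of $T_w$ plus a combination of $T_y$ with $\ell(y)<\ell(w)$.

\subsection{Linear independence}

\begin{lem}\label{ind}
The operators $T_w$ with $w\in W^{(2n+1)}$ form a basis of a direct summand of $\End_R(\bT)$. The operators $T_w$ with $w\in W^{(2n)}$ are linearly independent on $\bT^+\oplus\bT^-$.
\end{lem}

\begin{proof}
Let $w\in W^{(t)}$, where $t$ is $2n+1$ or $2n$. For $p\in[\pm r]$, let $c(p)$ be the size of the longest chain ending at $p$ minus the size of the longest chain starting at $p$. Then $c(-p)=-c(p)$ and $|c(p)|\leq t-1$. If $p<p'$ and $w(p)>w(p')$, then $c(p')\geq c(p)+2$. Define a word $\bj$ by
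\[
j_p=\sgn(c(p))\Big\lceil\frac{|c(p)|}2\Big\rceil\quad(t=2n+1),\qquad
j_p=\sgn(c(p))\Big(\Big\lfloor\frac{|c(p)|}2\Big\rfloor+1\Big)\quad(t=2n).
\]
In the second formula, read $\sgn(p)$ for $\sgn(c(p))$ when $c(p)=0$; that word has no letter $0$. Positions with the same letter have values of $c$ differing by at most $1$. So $w$ is increasing on each fibre of $\bj$.

Put $\bi=\bj w^{-1}$. Suppose that $\bi y=\bj$ and that $y$ inverts two positions in a fibre of $\bj$. Right multiplication by the reflection exchanging them shortens $y$ and preserves the equation. Hence a shortest solution $y$ is increasing on each fibre. This determines it, so $w$ is the unique shortest solution.

By \eqref{act}, $v_\bi T_y$ is a power of $q$ times $v_{\bi y}$, plus a combination of $v_{\bi y'}$ with $\ell(y')<\ell(y)$. So, for $\ell(y)\leq\ell(w)$, the coefficient of $v_\bj$ in $v_\bi T_y$ is a unit if $y=w$ and is zero otherwise. These coefficients form a triangular matrix with units on the diagonal, and both assertions follow.
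\end{proof}

\subsection{Minimal elements with a long chain}
Let $W_m$ and $H_m$ denote the Weyl group and Hecke algebra of type $B_m$. For $0\leq k\leq m$, let $w_{m,k}\in W_m$ take the values
\[
m-k,\ \dots,\ 2,\ 1,\ -(m-k+1),\ \dots,\ -m
\]
on $1,\dots,m$. The elements of $W_m$ with $\ngt=k$ form one $(\mathfrak S_m,\mathfrak S_m)$-double coset, and $w_{m,k}$ is its longest element. Its length $\binom m2+\binom{k+1}2+k(m-k)$ is strictly increasing in $k$.

For $x\in W_m$ and $j+m\leq r$, let $x^{[j]}\in W$ act on $\pm[j+1,j+m]$ as $x$ acts on $\pm[1,m]$, and fix everything else. Counting inversions gives
\begin{equation}\label{shift}
\ell(x^{[j]})=\ell(x)+2j\ngt(x).
\end{equation}

\begin{lem}\label{min}
Suppose that $w\in W$ has a chain of size $t\geq2$. Then $w=x\,w_{m,k}^{[j]}\,y$ with lengths adding, for some $x,y\in W$ and some $j,m,k$ with $m+k=t$.
\end{lem}

\begin{proof}
By induction on $\ell(w)$, we may assume that no shorter element $ws_i$ or $s_iw$ has a chain of size $t$. A \emph{descent} is a chain consisting of two neighbours in $[\pm r]$, where $-1$ and $1$ count as neighbours. Our assumption gives the following property, for both $w$ and $w^{-1}$:
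\begin{equation}\label{star}
\text{for each descent $D$, every chain of size at least $t$ contains $D$ or $-D$.}
\end{equation}

Call $p>0$ \emph{high} if $w(p)>0$, and \emph{low} otherwise. No chain contains both a high position and the negative of a high position. After negating a chain if necessary, we therefore have a chain $\Gamma_0=(-K')\cup C\cup K''$ of size $t$, with $C$ high and $K',K''$ low. Let $K$ be the larger of $K'$ and $K''$. We claim that
\[
\Gamma=(-K)\cup C\cup K
\]
is a chain of size $t$. This is clear if $K=\emptyset$, so assume $K\neq\emptyset$.

Suppose $C=\emptyset$. Then $\Gamma$ is a chain. If $1$ were high, there would be a descent $\{i,i+1\}$ with $i$ high, and $\Gamma_0$ would violate \eqref{star}. So $\{-1,1\}$ is a descent. If $|\Gamma|>t$, then $\Gamma\setminus\{1\}$ violates \eqref{star}.

Suppose $C\neq\emptyset$. A low position $1$ cannot lie in $\Gamma_0$, so $1$ is high by \eqref{star}. Let $i+1$ be the first low position. Since $-i\notin\Gamma_0$, the descent $\{i,i+1\}$ lies in $\Gamma_0$, and so $i=\max C$. Thus every low position exceeds $\max C$. The same argument for $w^{-1}$ shows that $|w(p)|>\max w(C)$ for every low $p$. Hence $\Gamma$ is a chain. If $|\Gamma|>t$, then $\Gamma\setminus\{i\}$ violates \eqref{star}. This proves the claim.

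By \eqref{star}, every descent inside $[1,r]$ lies in $C\cup K$. So $C\cup K$ is an interval $[j+1,j+m]$, and $w$ increases on $[1,j+1]$ and on $[j+m,r]$. By the same argument for $w^{-1}$, the absolute values of $w$ on $C\cup K$ form an interval $[j'+1,j'+m]$.

If $j>0$, then $\{-1,1\}$ is not a descent, so $0<w(1)<\dots<w(j)<w(j+1)\leq j'+m$. The first $j$ of these values avoid $[j'+1,j'+m]$, so they lie in $[1,j']$. By symmetry $j=j'$, and $w$ fixes $[1,j]$ pointwise. Now $w$ permutes $\pm[1,j+m]$ and increases on $[j+m,r]$, so it fixes every position beyond $j+m$. Since $\Gamma$ is a chain, $w=w_{m,k}^{[j]}$ with $k=|K|$.
\end{proof}

\subsection{Generators of the annihilator}
Let $L_1=T_0$ and $L_{i+1}=q^{-1}T_iL_iT_i$ be the Jucys--Murphy elements; they commute and are odd. For $-1\leq k\leq n$, put $m=2n+1-k$ and $c=n-k$. Let $Y=\sum_{x\in\mathfrak S_m}(-q)^{-\ell(x)}T_x$. Define $G_i$ and $z_k$ in $H_m$ by
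\begin{equation}\label{zk}
\sum_{i\geq0}G_i\zeta^i=Y\,\frac{\prod_{i=1}^m(1+\zeta L_i)}{\prod_{i=0}^{c-1}(1-q^{-2i}\zeta^2)},\qquad
z_k=\sum_{i=0}^{k+1}(-q^c)^iG_i.
\end{equation}
Their coefficients lie in $\mathbb Z[q,q^{-1}]$. Let $\sI$ be the two-sided ideal of $H$ generated by those $z_k$ for which $m\leq r$.

\begin{lem}\label{rel}
The element $z_k$ annihilates $V^{\otimes m}$. One of its two homogeneous components has leading term $w_{m,k+1}$ and involves only elements with $\ngt\leq k+1$. If $k\geq0$, the other has leading term $w_{m,k}$ and involves only elements with $\ngt\leq k$; if $k=-1$, it is zero.
\end{lem}

\begin{proof}
For the first assertion we may work over $\mathbb Q(q)$. There $H_m$ is split semisimple, and its simple modules are indexed by bipartitions $(\alpha,\beta)$. The $L_i$ act diagonally on the seminormal basis, with eigenvalues $q^{\text{content}}$ for the boxes of $\alpha$ and $-q^{\text{content}}$ for the boxes of $\beta$; see \cite{AK}.

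Multiplicities can be read off at $q=1$, where the eigenspaces of $s_0$ on $V$ for $1$ and $-1$ have dimensions $n+1$ and $n$. So the constituents of $V^{\otimes m}$ on which $Y$ is nonzero have the form $((1^a),(1^b))$ with $a\leq n+1$, $b\leq n$ and $a+b=m$. There are none if $k=-1$. Otherwise $a\geq c+1$ and $b\geq c$, and the fraction in \eqref{zk} acts by the scalar
\[
\prod_{i=c}^{a-1}(1+q^{-i}\zeta)\prod_{i=c}^{b-1}(1-q^{-i}\zeta).
\]
This is a polynomial of degree $m-2c=k+1$ that vanishes at $\zeta=-q^c$. Hence $z_k$ acts as zero.

For $J\subseteq[1,m]$, let $t_J\in W_m$ change the signs at $J$. The lengths of the $t_{\{i\}}$ add, so $\prod_{i\in J}L_i$ is a power of $q$ times $T_{t_J}$. Since $YT_i=-Y$ for $1\leq i<m$, the element $YT_{t_J}$ is a sum over the coset $\mathfrak S_mt_J$ with unit coefficients. Therefore the coefficient of $\zeta^i$ in $Y\prod_p(1+\zeta L_p)$ is a sum over all elements with $\ngt=i$, with unit coefficients. The denominator in \eqref{zk} is even in $\zeta$, so it only adds terms with $\ngt=i-2,i-4,\dots$. Thus, for $i\leq m$, the element $G_i$ is homogeneous with leading term $w_{m,i}$. As $k+1\leq m$, the remaining assertions follow.
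\end{proof}

\begin{prop}\label{ann}
\begin{enumerate}
\item The annihilator of $\bT$ in $H$ is $\sI$, and $\{T_w\mid w\in W^{(2n+1)}\}$ is a basis of $H/\sI$.
\item We have $H=\sI+\cH+\sum_{w\in W^{(2n)}\setminus\cW}RT_w$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{rel}, $\sI$ annihilates $\bT$. For $j+m\leq r$, consider the even unit
\[
\Sigma=(T_j\cdots T_1)(T_{j+1}\cdots T_2)\cdots(T_{j+m-1}\cdots T_m).
\]
Conjugation by $\Sigma$ sends $T_i$ to $T_{i+j}$ for $1\leq i<m$, and sends $T_0$ to $T_j\cdots T_1T_0T_1^{-1}\cdots T_j^{-1}$. So it turns a reduced word for $u\in W_m$ into a word for $u^{[j]}$ in the $T_i^{\pm1}$, which is reduced by \eqref{shift}. Hence $\Sigma T_u\Sigma^{-1}$ has leading term $u^{[j]}$. By \eqref{shift} and Lemma \ref{rel}, the element $\Sigma z_k\Sigma^{-1}\in\sI$ has leading term $w_{m,k+1}^{[j]}$. For $k\geq0$, its other homogeneous component has leading term $w_{m,k}^{[j]}$.

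(1) If $w\notin W^{(2n+1)}$, Lemma \ref{min} with $t=2n+2$ gives $w=x\,w_{m,k+1}^{[j]}\,y$ with $m=2n+1-k$. Then $T_x\Sigma z_k\Sigma^{-1}T_y\in\sI$ has leading term $w$. By induction on length, the $T_w$ with $w\in W^{(2n+1)}$ span $H/\sI$. They act independently by Lemma \ref{ind}.

(2) If $w\notin W^{(2n)}$ is odd, Lemma \ref{min} with $t=2n+1$ gives $w=x\,w_{m,k}^{[j]}\,y$ with $m=2n+1-k$ and $k\geq0$. Then the odd component of $T_x\Sigma z_k\Sigma^{-1}T_y$ has leading term $w$. Its even component lies in $\cH$, so the assertion follows by induction on length.
\end{proof}

\section{The Schur--Weyl--Hecke duality in type $D$}

It remains to bound the centralizer from above. In the first two subsections, $R$ is a field.

\subsection{Leading parts of the divided powers}
For $\mu\in\mathbb Z^I$, let $V_\mu$ be the span of the basis tensors in $V^{\otimes s}$, where $s=|\mu|$, that have $\mu_p$ factors $v_p$ for each $p$. A linear map has \emph{weight} $\delta$ if it sends each $V_\mu$ into $V_{\mu-\delta}$; its \emph{degree} is then $-\sum_pp\,\delta_p$. We call $\delta$ \emph{dominant} if $\delta_{-n}\geq\dots\geq\delta_n$.

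On $V^{\otimes s}$ define an operator of weight $d(\be_h-\be_{h+1})$ and degree $d$ by
\begin{equation}\label{D}
D_h^{(d)}v_\bi=\sum_Jq^{\#\{(k,p)\in[1,s]\times J\,\mid\,k<p,\ i_k=h+1\}}v_{\bi^J}.
\end{equation}
Here $J$ runs over the $d$-subsets of $[1,s]$ on which $\bi$ has the letter $h$, and $\bi^J$ has the letter $h+1$ on $J$ and agrees with $\bi$ elsewhere.

\begin{lem}\label{top}
On each $V_\mu\subseteq\bT$, the operator $f_h^{(d)}$ is a power of $q$ times $D_h^{(d)}$, plus operators of degree less than $d$.
\end{lem}

\begin{proof}
By (G4), we may repeat the count in Proposition \ref{div} with a complete flag in place of $F'$. The terms of $f_h^{(d)}v_\bi$ correspond to the $d$-subsets $J\subseteq[\pm r]$, disjoint from $-J$, on which $\bi$ has the letter $h$. The letter becomes $h+1$ on $J$ and $-h-1$ on $-J$. Such a term has degree $d$ if $J\subseteq[1,r]$, and smaller degree otherwise.

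For $J\subseteq[1,r]$, Lemma \ref{count} gives the coefficient in \eqref{D}, but with $k$ running over $[\pm r]$, and with an extra factor $q^{\binom d2}$ if $h=-1$. The negative $k$ contribute $q^{d\mu_{-h-1}}$, which depends only on $\mu$.
\end{proof}

\begin{lem}\label{sl2}
Fix $h$, and put $e=\mu_h-\mu_{h+1}$.
\begin{enumerate}
\item If $e>0$, no nonzero vector of $V_\mu$ is killed by all $D_h^{(d)}$ with $d\geq e$.
\item If $e<0$, then $V_\mu$ is spanned by images of the $D_h^{(d)}$ with $d\geq-e$.
\end{enumerate}
\end{lem}

\begin{proof}
Realize $V^{\otimes s}$ as the $\mathrm{GL}_s(q)$-invariant functions of an $N$-step flag $F$ and a complete flag. Put $X=F_h/F_{h-1}$ and $Y=F_{h+1}/F_{h-1}$. By Lemma \ref{count}(1), $D_h^{(d)}$ sums a function over all enlargements of $X$ by $d$ dimensions inside $Y$. Let $\Theta$ sum a function over all complements $X'$ of $X$ in $Y$.

The operator $\Theta$ is defined over $\mathbb Z[q]$ and commutes with $T_1,\dots,T_{s-1}$. It maps $V_\mu$ to $V_{\mu'}$, where $\mu'$ is $\mu$ with the entries $h$ and $h+1$ exchanged. It sends the weakly increasing word to a single basis tensor. Since $q$ is a unit, any basis tensor generates $V_{\mu'}$ under the $T_k$. So $\Theta$ is surjective, hence bijective.

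Expand the condition $X\cap X'=0$ by \eqref{mob}, as a sum over $Z\subseteq X\cap X'$. On $V_\mu$ we have $\dim X'=\mu_h$ and $\dim Z\leq\dim X=\mu_{h+1}$. So $\Theta|_{V_\mu}=\sum_{d\geq e}\Theta_dD_h^{(d)}$ for certain operators $\Theta_d$ defined over $\mathbb Z[q]$. This proves (1).

Dually, expand the condition $X+X'=Y$ as a sum over $Z\supseteq X+X'$. For the map $\Theta:V_{\mu'}\to V_\mu$ we have $\dim X=\mu_h$ and $\dim Z\geq\dim X'=\mu_{h+1}$. So this map has the form $\sum_{d\geq-e}D_h^{(d)}\Theta'_d$. This proves (2).
\end{proof}

\subsection{An upper bound for the centralizer}
Call a nonzero map $\psi:V^{\otimes t}\to V^{\otimes s}$ of weight $\delta$ \emph{primitive} if, for all $h$, all $d\geq1$ and every $x$ in a weight space, $\psi D_h^{(d)}x$ is a unit multiple of $D_h^{(d)}\psi x$.

\begin{lem}\label{dom}
The weight of a primitive map is dominant.
\end{lem}

\begin{proof}
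Suppose that $c=\delta_{h+1}-\delta_h>0$. Call $\mu_h-\mu_{h+1}$ the level of $V_\mu$. Then $\psi$ raises levels by $c$, and $D_h^{(d)}$ lowers them by $2d$. Let $e$ be the highest level on which $\psi$ is nonzero, and choose a weight vector $x$ of that level with $\psi x\neq0$. By Lemma \ref{sl2}(2), $e\geq0$.

By Lemma \ref{sl2}(1), $D_h^{(d)}\psi x\neq0$ for some $d\geq e+c$. So $\psi$ is nonzero on the negative level $e-2d$. By Lemma \ref{sl2}(2), it is then nonzero on some level at least $2d-e\geq e+2c$. This contradicts the choice of $e$.
\end{proof}

\begin{prop}\label{bound}
Over any field, $\dim\End_{\SB}(\bT)\leq|W^{(2n+1)}|$.
\end{prop}

\begin{proof}
For an endomorphism $\varphi$, consider the coefficient of $v_\bj$ in $\varphi v_\bi$. It belongs to the component of weight $\delta=\sum_k(\be_{i_k}-\be_{j_k})$. Order the pairs $(\bi,\bj)$ totally, by the following criteria in turn: larger degree first; a fixed order on the weights $\delta$; smaller $j_1,j_2,\dots,j_r$ first; larger $i_r,i_{r-1},\dots,i_1$ first. The dimension of a space of endomorphisms is the number of pairs that occur as the first nonzero coefficient of one of its elements.

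Let $0\neq\varphi\in\End_{\SB}(\bT)$ have first pair $(\bi,\bj)$, of weight $\delta$. Let $\psi$ be the component of $\varphi$ of weight $\delta$. Since $\varphi$ commutes with every $1_\lambda$,
\begin{equation}\label{sph}
\delta_p+\delta_{-p}=0\qquad(p\in I).
\end{equation}
Compare the components of highest degree in $\varphi f_h^{(d)}=f_h^{(d)}\varphi$. By Lemma \ref{top}, $\psi$ is primitive.

We now remove tensor factors one at a time. For $y\in V_\mu$, formula \eqref{D} gives
\begin{align*}
D_h^{(d)}(v_p\otimes y)&=q^{d\delta_{p,h+1}}\,v_p\otimes D_h^{(d)}y+\delta_{p,h}\,v_{h+1}\otimes D_h^{(d-1)}y,\\
D_h^{(d)}(y\otimes v_p)&=D_h^{(d)}y\otimes v_p+\delta_{p,h}\,q^{\mu_{h+1}}D_h^{(d-1)}y\otimes v_{h+1},
\end{align*}
where $\delta_{p,h}$ and $\delta_{p,h+1}$ are Kronecker symbols. Write $\psi=\sum_pv_p\otimes\psi_p$. The smallest $p$ with $\psi_p\neq0$ is $j_1$. By the first formula, $\psi_{j_1}$ is primitive, of weight $\delta+\be_{j_1}$. Repeating this, we reach a primitive functional $\Psi$ on $V^{\otimes r}$. The largest $p$ with $\Psi(-\otimes v_p)\neq0$ is $i_r$. By the second formula, $\Psi(-\otimes v_{i_r})$ is primitive, and we repeat this step as well. By Lemma \ref{dom}, all the weights
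\[
0,\quad\be_{i_1},\quad\dots,\quad\sum_k\be_{i_k}=\delta+\sum_k\be_{j_k},\quad\dots,\quad\delta+\be_{j_1},\quad\delta
\]
are dominant.

By Pieri's rule, the number of such sequences ending at $\delta$ is the multiplicity of the simple module $L(\delta)$ in the complex $\mathrm{GL}_N$-module $V^{\otimes r}\otimes(V^*)^{\otimes r}$. Let $K=\mathrm{GL}_{n+1}\times\mathrm{GL}_n$ be the centralizer of the involution $v_p\mapsto v_{-p}$. By the Cartan--Helgason theorem, $L(\delta)$ has a nonzero $K$-fixed vector whenever the dominant weight $\delta$ satisfies \eqref{sph}; see \cite[\S12.3]{GW}. So the number of first pairs is at most the dimension of $\End_K(V^{\otimes r})$ over the complex numbers.

At $q=1$, the operators $g^{\otimes r}$ with $g\in K$ span the centralizer of $W$ on the complex tensor space. By Maschke's theorem, $\End_K(V^{\otimes r})$ is the image of the group algebra of $W$. This image has dimension $|W^{(2n+1)}|$ by Proposition \ref{ann}(1).
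\end{proof}

\subsection{Proof of Theorem \ref{B}}
Part (1) follows from Theorem \ref{gen} by base change.

We next prove (2) in type $B$. Over $\mathbb Z[q,q^{-1}]$, Lemma \ref{ind} and Proposition \ref{ann}(1) give $\End(\bT)=\bar H\oplus Q$. Here $\bar H$ is the image of $H$, free of rank $|W^{(2n+1)}|$, and $Q$ is projective. The commutator map
\[
\End(\bT)\longrightarrow\Hom(\SB,\End(\bT)),\qquad\varphi\longmapsto(s\mapsto s\varphi-\varphi s),
\]
kills $\bar H$. By Proposition \ref{bound}, its restriction to $Q$ is injective over every residue field. That restriction is therefore split injective, and it stays injective over $R$. Hence $\End_{\SB}(\bT)=\bar H$ over $R$.

Now let $\varphi\in\End_{\SD}(\bT)$. It commutes with $\SB$, so it comes from $H$. By Proposition \ref{ann}(2), it is the action of $h_0+h_1$, where $h_0\in\cH$ and $h_1$ is a combination of the $T_w$ with $w\in W^{(2n)}\setminus\cW$. Both $\varphi$ and $h_0$ commute with $P$, so $h_1$ does too. Being odd, $h_1$ maps $\bT^+$ into $\bT^-$ and $\bT^-$ into $\bT^+$. Since $P$ is the identity on $\bT^+$ and zero on $\bT^-$, the element $h_1$ kills both. Lemma \ref{ind} gives $h_1=0$. This proves (2).

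The first assertion of (3) is Proposition \ref{ann}(1). The argument just given shows that $\bar H$ is the direct sum of the image of $\cH$ and the free module on the $T_w$ with $w\in W^{(2n)}\setminus\cW$. This gives the second assertion.

If $r\leq n+1$, the word $(0,1,\dots,r-1)$ has trivial stabilizer in $\cW$. So $\bT$ contains the regular $\cH$-module. If $r>n+1$, every word has nontrivial stabilizer in $\cW$. Then $\bT$ is a sum of $q$-permutation modules for nontrivial parabolic subgroups of $\cW$. Each of them is killed by the nonzero element $\sum_{w\in\cW}(-q)^{-\check\ell(w)}T_w$, where $\check\ell$ is the length function of $\cW$. \qed

\begin{rem}\label{FL}
The $\mathbb Q(v)$-algebra $\mathbf U$ of \cite[\S2.1]{FL} is generated by the coideal subalgebra $\mathbf U^\jmath$, with generators $E_i,F_i,H_a^{\pm1}$, and by idempotents $J_+,J_0,J_-$. By \cite[\S4.1]{FL}, the $E_i$ and $F_i$ act on $\bT$ as the $f_h^{(1)}$, up to a power of $v$ on each $x_\lambda H$. The $H_a$ separate the $\lambda$, and $J_+$ acts as $P$. Counting intermediate subspaces gives $(f_h^{(1)})^d=[d]!\,f_h^{(d)}$. So Theorem \ref{B} says that $\mathbf U$ and the Hecke algebra of type $D_r$ generate each other's centralizers for all $n$ and $r$. It says further that, once divided powers and weight idempotents are included, the same holds over every commutative ring in which $q$ is invertible.
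\end{rem}

\end{document}
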